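# Pulse Shape Scaling Function and Three-Loop Avalanche Exponents for the Nucleation Model of Barkhausen Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average Barkhausen pulse shape has been calculated beyond mean field theory for a propagating domain wall, but not for the disorder-induced critical point of the driven zero temperature random field Ising model. We calculate it in $d=6-\epsilon$ dimensions, in closed form at order $\epsilon^2$ and as a convergent integral at order $\epsilon^3$. We also extend the avalanche exponents from two loops to three, obtaining $\tau=\frac32+\frac{1}{48}\epsilon^2+\frac{85}{5184}\epsilon^3$ and $1/\sigma\nu z=2+\frac1{36}\epsilon^2+\frac{37}{3888}\epsilon^3$. Finally, we show that near their respective upper critical dimensions the pulse statistics of the two models depend on $1/\sigma\nu z-2$ in the same way to first order, although the models are in different universality classes.

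## I. INTRODUCTION

A disordered magnet in a slowly rising field reverses in avalanches of all sizes. Each avalanche induces a voltage pulse $V(t)$ in a pickup coil. Averaging the pulses of duration $T$ gives, at criticality,

$$V(t,T)=T^{\gamma-1}f_{shape}(t/T),\qquad \gamma\equiv1/\sigma\nu z,\tag{1}$$

where $f_{shape}$ is universal [1]. Sizes and durations are distributed as $D(S)\sim S^{-\tau}$ and $D(T)\sim T^{-\alpha}$.

Mehta, Mills, Dahmen and Sethna [2] measured $f_{shape}$, $\tau$ and $\gamma$ in two versions of the random field Ising model (RFIM). In the *front propagation model* a single wall advances. In the *nucleation model* spins may flip anywhere. They found the two shapes unexpectedly similar, and both unlike the strongly skewed experimental pulses.

The experimental skew has since been traced to eddy currents [3], and the mean field shape is known to be a parabola in both models [4]. For front propagation, Laurson et al. [5] measured how the shape varies with the universality class, and Dobrinevski, Le Doussal and Wiese [6] calculated it to one loop. Less is known for the nucleation model. Dahmen and Sethna [7] obtained its avalanche exponents to first order in $\epsilon=6-d$. Tarjus and Tissier [8] reached two loops at the same fixed point, where their result gives the avalanche fractal dimension $d_f=4+\frac7{54}\epsilon^2$. To our knowledge no correction to the parabola has been calculated.

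In this paper we obtain the exponents and the pulse shape of the nucleation model through order $\epsilon^3$. We then identify a reason for its resemblance to front propagation. The derivations are those of the perturbative renormalization group, and are not rigorous proofs for the lattice model.

## II. THE MODEL

We use the coarse-grained form of the driven RFIM [7,9],

$$\partial_t\phi=\nabla^2\phi-m_0\phi-\tfrac{\lambda}{6}\phi^3+H+h(r,\phi),\tag{2}$$

$$\overline{h(r,\phi)h(r',\phi')}=\delta(r-r')\,\big[1-b|\phi-\phi'|+\dots\big].\tag{3}$$

The cusp $b>0$ comes from the discreteness of spin flips. If a spin is up with probability $\Pi(\phi)$ in a local field $\phi$, its values at two fields have covariance $4[\Pi(\min(\phi,\phi'))-\Pi(\phi)\Pi(\phi')]$, which has such a kink. Both the disorder and $H$ are tuned to the critical point, so our results are not integrated over the hysteresis loop.

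We take two results from the literature.

1. Near six dimensions the critical point is governed by the fixed point of Eq. (2) with $b=0$. Other analytic terms and higher cumulants of the disorder are irrelevant [7,9].
2. To all orders in $\epsilon$, the static exponents of this fixed point are those of the pure Ising model in $d-2$ dimensions [10]. The mean response is proportional to $k^{-2+\eta}$ and $\overline{\phi\phi}\propto k^{-4+\eta}$. With $u=\lambda/(4\pi)^3$ in units of the cutoff,

$$u^*=\frac\epsilon3+O(\epsilon^2),\qquad \eta=\frac{\epsilon^2}{54}+\frac{109\,\epsilon^3}{5832}+O(\epsilon^4).\tag{4}$$

We write $q=k^2$, $\int_k=\int d^dk/(2\pi)^d$, and $*$ for convolution. The free response is $G(k)=1/q$ and the free correlation is $C=G*G$. In six dimensions $G(r)=1/(4\pi^3r^4)$ and $C(r)=1/(16\pi^3r^2)$. All disorder averages are power series in $\lambda$, with tadpoles absorbed in the critical value of $m_0$.

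## III. EXTRACTING PULSE STATISTICS

*A single avalanche:* Let $\phi_0$ be the metastable state before an avalanche. Put $\psi=\phi-\phi_0$ and $v=\partial_t\psi\ge0$, so that $V(t)=\int_r v$. The motion is monotone, so the increments of $h$ met during the avalanche have not been sampled before. By Eq. (3) they are Brownian in $\psi$, with variance $2b\psi$. Differentiating Eq. (2) gives the Itô equation

$$\partial_tv=\nabla^2v-\big[\mu+\lambda\phi_0\psi+\tfrac\lambda2\psi^2\big]v+\sqrt{2bv}\;\xi,\qquad \mu=m_0+\tfrac\lambda2\phi_0^2,\tag{5}$$

where $\xi$ is space-time white noise.

Now measure $v$ and $\psi$ in units of $b$. The noise becomes $\sqrt{2v}\,\xi$, and the two terms containing $\psi$ acquire factors $b$ and $b^2$. The avalanche statistics therefore have a finite limit as $b\to0$, in which $\phi_0$ is distributed as in the $b=0$ theory.

This limit is the scaling limit. On a length scale $L$ we have $\psi\sim L^{d_f-d}$ and $\phi_0\sim L^{-(d-4+\eta)/2}$. The dimensionless cusp is their ratio, $L^{-\omega_c}$, where [11]

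$$\omega_c=\tfrac12(d+4-\eta)-d_f=1+O(\epsilon)>0.\tag{6}$$

A large avalanche is thus a branching process in the frozen random medium $\mu(r)$.

*Generating function:* We apply the instanton method of Ref. [12] at fixed $\mu$. Let $s=T-t$, and let $U(r,s)$ solve

$$\partial_sU=\nabla^2U-\mu U-U^2+j(s).\tag{7}$$

By Itô's formula, $\exp[-\int_rUv-\int_0^t jV\,dt']$ has zero drift. Start from a uniform kick $v=\delta H$ and expand to first order in $\delta H$. If $U(r,0)=0$, then $\overline U(T)$ is the sum of $1-e^{-\int jV}$ over avalanches, per unit volume and field. If instead $j=0$ and $U(r,0)=\infty$, then $\overline U(T)$ counts the avalanches that outlast $T$, so $D(T)=-\overline U'(T)$.

Let $N(t,T)$ be the sum of $V(t)$ over avalanches of duration at most $T$. We obtain it by differentiating the second solution with respect to $j$ at $s=a\equiv T-t$:

$$\partial_sZ=\nabla^2Z-WZ,\qquad W=\mu+2U,\qquad Z(r,a)=1,\tag{8}$$

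$$N(t,T)=\overline Z(T),\qquad V(t,T)=\partial_TN(t,T)/D(T).\tag{9}$$

*The medium:* With $\chi=G*h$ we have $\phi_0=\chi-\frac\lambda6G*\chi^3+\dots$. Wick's theorem gives the connected average $\overline{\phi_0^2\phi_0^2}=2C^2-4\lambda Y$, where $Y=(GC)*(C^2)$. The second and third cumulants of $\mu$ are therefore

$$K_2=\tfrac12\lambda^2C^2-\lambda^3Y+O(\lambda^4),\qquad K_3=\lambda^3C_{12}C_{23}C_{31}+O(\lambda^4),\tag{10}$$

with $C_{ij}=C(r_i-r_j)$. Higher cumulants, and products of two cumulants, are $O(\lambda^4)$.

In six dimensions $C^2=(4\pi)^{-3}G$. The star-triangle identity [13] reads $\int d^6r\prod_{i=1}^3|r-r_i|^{-4}=\pi^3/(r_{12}^2r_{23}^2r_{31}^2)$, and gives

$$C_{12}C_{23}C_{31}=(4\pi)^{-3}\int_rG(r-r_1)G(r-r_2)G(r-r_3).\tag{11}$$

Since $\int_k=(4\pi)^{-3}\int\frac12q^2dq$, the leading terms in momentum space are

$$\int_kK_2(k)\,(\cdots)=\frac{u^2}{4}\int q\,dq\,(\cdots),\qquad K_3=\frac{\lambda^3}{(4\pi)^3q_1q_2q_3},\tag{12}$$

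where $k_1+k_2+k_3=0$.

## IV. CRITICAL EXPONENTS

Averaging Eq. (7) over $\mu$ multiplies the terms $\nabla^2U$, $\partial_sU$ and $U^2$ by vertex factors $\Gamma_1\sim L^{\eta}$, $\Gamma_2\sim L^{\eta_2}$ and $\Gamma_3\sim L^{\eta_3}$. The first exponent is $\eta$ because $(-\nabla^2+\mu)^{-1}$ is the static response. Balancing the three terms against $j\sim1/S$, and using $\overline U\sim S^{1-\tau}\sim T^{1-\alpha}$, gives

$$z=2-\eta+\eta_2,\qquad d_f=4-2\eta+\eta_3,\qquad \gamma=d_f/z,$$
$$(\tau-1)d_f=(\alpha-1)z=2-\eta+\eta_3.\tag{13}$$

For $n=2,3$, $\Gamma_n$ is the irreducible vertex at which $n$ response lines meet. Each insertion of $\mu$ on a line carries a minus sign. Related two-loop vertices appear in Refs. [8,14]. Through order $\lambda^3$, only one cumulant from Eq. (10) can occur.

*Two lines:* Joining the lines with $K_2$ gives $K_2\,(G*G)=K_2C$. Placing one point of $K_3$ on one line and two on the other gives $-\lambda^3CY$, and there are two choices of line. As a kernel in real space,

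$$\Gamma_2-1=\tfrac12\lambda^2C^3-3\lambda^3CY.\tag{14}$$

Compare this with the renormalized variance of the random field, $\Gamma_h$, whose correction is the irreducible part of $(\lambda/6)^2\,\overline{\phi_0^3\phi_0^3}$. There are 6 contractions at order $\lambda^2$. At order $\lambda^3$ there are $2\times36$, each with weight $-\lambda^3/72$. Hence

$$\Gamma_h-1=\tfrac16\lambda^2C^3-\lambda^3CY.\tag{15}$$

In momentum space, $\Gamma_2=\Gamma_h^3+O(\lambda^4)$. Now $\overline{\phi\phi}$ equals $\Gamma_h$ times the squared mean response, so the second result quoted in Sec. II gives $\Gamma_h\sim L^\eta$. Therefore

$$\eta_2=3\eta+O(\epsilon^4).\tag{16}$$

This recovers the known dynamic exponent $z=2+2\eta$ [7,15].

*Three lines:* A cumulant that touches exactly two lines reproduces $\Gamma_2-1$, and there are three pairs of lines. The only other diagram has one point of $K_3$ on each line. Its one-loop and two-loop subgraphs converge by power counting, so we may evaluate it in six dimensions. By Eq. (11) it equals

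$$-\lambda^3\int_{r_1r_2r_3}G(r_1)G(r_2)G(r_3)\,C_{12}C_{23}C_{31}=-\frac{\lambda^3}{(4\pi)^3}\int_rC(r)^3=-u^3\ln L.\tag{17}$$

Here $\int_rC^3=(4\pi)^{-6}\ln L$, because the unit sphere has area $\pi^3$. It follows that

$$\eta_3=9\eta-\frac{\epsilon^3}{27}+O(\epsilon^4),\qquad d_f=4+7\eta-\frac{\epsilon^3}{27}+O(\epsilon^4).\tag{18}$$

Table I collects the exponents given by Eqs. (4), (6), (13), (16) and (18). Through order $\epsilon^2$, $\omega_c$ and $d_f$ agree with the replica calculation of Ref. [8]. This is an independent check of the reduction in Sec. III.

| | $\epsilon^0$ | $\epsilon$ | $\epsilon^2$ | $\epsilon^3$ |
|---|---|---|---|---|
| $\tau$ | $3/2$ | $0$ | $1/48$ | $85/5184$ |
| $1/\sigma\nu z$ | $2$ | $0$ | $1/36$ | $37/3888$ |
| $\alpha$ | $2$ | $0$ | $1/18$ | $73/1944$ |
| $d_f$ | $4$ | $0$ | $7/54$ | $547/5832$ |
| $\omega_c$ | $1$ | $-1/2$ | $-5/36$ | $-401/3888$ |

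*Table I. Expansion coefficients for the nucleation model. The $\epsilon^2$ column follows from Refs. [8,15] and scaling. The $\epsilon^3$ column is new.*

## V. CORRECTIONS TO THE MEAN FIELD SHAPE

*Reduction to one function:* Put $x=t/T$ and $y=1-x$. The mean response $N(t,\infty)$, integrated up to $t\sim L^z$, is the susceptibility $L^{2-\eta}$. Scaling therefore gives

$$N=t^{-\kappa}n(y),\qquad \kappa=1-\frac{2-\eta}{z}=\frac32\eta+O(\epsilon^4).\tag{19}$$

By Eq. (9), $f_{shape}\propto x^{1-\kappa}n'(y)$. In terms of $E(x)=yn'(y)/n(y)$ this reads

$$\frac{d\ln f_{shape}}{dx}=\frac{1-\kappa}{x}+\frac{1-E}{y}+\frac{E'(x)}{E}.\tag{20}$$

To find $E$ we compute $T\partial_T\ln N$ at fixed $a$ in two ways. Equation (19) gives $-\kappa/x-E$. Equation (8) gives $-T(\overline W+\overline{\delta W\zeta})$, where $\delta W=W-\overline W$ and $\zeta=Z/\overline Z-1$.

The value at $a\to0$ is known. The function $-\partial_sU$ solves the differential equation in (8) and tends to the uniform value $1/s^2$ as $s\to0$. In this limit, therefore, $N\propto D(T)$ and $T\partial_T\ln N=-\alpha$. We subtract this value, which removes $\overline W$, and choose units with $T=1$:

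$$E=\alpha-\frac\kappa x-\Phi,\qquad \Phi=-\Big[\,\overline{\delta W\zeta}\,\Big]_0^y.\tag{21}$$

Here $[\cdots]_0^y$ means the value at $a=y$ minus the value at $a=0$, both taken at $s=1$.

*Expansion in the medium:* Write $U=1/s+U_1$. Equation (7) becomes

$$\partial_sU_1=\nabla^2U_1-\frac2sU_1-\frac\mu s-\frac14\big[(\mu+2U_1)^2-\mu^2\big].$$

Its Green function is $(s'/s)^2e^{-q(s-s')}$. The coefficients of $\mu_k$ and of $\mu_{k_1}\mu_{k_2}$ in $\delta W$ are then

$$w(qs)=1-2\int_0^1dc\,(1-c)e^{-cqs},$$
$$w_2(s)=\frac12\int_0^sds'\,\frac{s'^2}{s^2}\,e^{-q_3(s-s')}\big[1-w(q_1s')w(q_2s')\big].\tag{22}$$

To second order, the nonzero modes of $\zeta$ obey $\partial_s\zeta=\nabla^2\zeta-\delta W(1+\zeta)$, with $\zeta(a)=0$. The first-order solution is $-\mu_k\,p(q,s)$, where

$$p(q,s)=\int_a^sds'\,e^{-q(s-s')}w(qs')=\frac{e^{-qs}}{q}\big[M(qs)-M(qa)\big]\tag{23}$$

and $M(X)=e^X+1-2(e^X-1)/X$. Iterating once more and averaging gives

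$$\Phi=\int_kK_2\,[A]_0^y+\int_{k_1k_2}K_3\,[B]_0^y+O(\epsilon^4),\tag{24}$$

$$A(q)=w(q)\,p(q,1),$$
$$B=w_2(1)\,p(q_3,1)-w(q_3)\int_a^1ds\,e^{-q_3(1-s)}\big[w(q_1s)\,p(q_2,s)-w_2(s)\big].\tag{25}$$

*Order $\epsilon^2$:* At this order $\kappa=u^{*2}/4=\epsilon^2/36$, $\gamma=2+\kappa$ and $\alpha=2+2\kappa$. Equations (12) and (24) give $\Phi=-\kappa I(x)$, with

$$I(x)=\int_0^\infty dq\,w(q)\,e^{-q}M(qy)=\hat w(x)+\hat w(1)-\frac2y\int_x^1\hat w(s)\,ds.$$

Here $\hat w(s)=1/s+2-2(1+s)\ln(1+1/s)$ is the Laplace transform of $w$. It has the primitive $s-(1+s)^2\ln(1+1/s)$, so

$$I(x)=\frac1x+3-\frac{4(1+x)}{y}\,\ell,\qquad \ell=\ln\frac{1+x}{2x}.\tag{26}$$

Thus $E=2+\kappa[5-4(1+x)\ell/y]$ and $E'/E=\kappa[2/(xy)-4\ell/y^2]$. Equation (20) becomes

$$\frac{d\ln f_{shape}}{dx}=(1+\kappa)\Big(\frac1x-\frac1y\Big)+4\kappa\Psi'(x),\qquad \Psi'(x)=\frac{x\ell}{y^2}-\frac1{2y}.\tag{27}$$

Integrating, we obtain the pulse shape of the nucleation model:

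$$\boxed{\,f_{shape}(x)\propto[x(1-x)]^{\gamma-1}\exp\Big[\frac{\epsilon^2}{9}\Psi(x)+O(\epsilon^3)\Big]\,}\tag{28}$$

$$\Psi(x)=\mathrm{Li}_2(1-x)-\mathrm{Li}_2\Big(\frac{1-x}2\Big)-\frac{x\ln2x}{1-x}+\frac{(1+x)\ln(1+x)}{2(1-x)}.$$

The function $\Psi$ is the one that Ref. [6] found for front propagation, where its coefficient is negative. Section VI explains why it reappears.

The asymmetry has a definite sign. With $X=y/2x$ we have $\Psi'=(x/y^2)[\ln(1+X)-X]<0$. To leading order, then, $f_{shape}(x)>f_{shape}(1-x)$ for every $0<x<1/2$: just below six dimensions the pulse rises faster than it decays. Following Ref. [6], we define the asymmetry $\mathcal A$ as minus the slope of the exponent in Eq. (28) at $x=1/2$:

$$\mathcal A=4\big(1-2\ln\tfrac32\big)\kappa\approx0.756\,(\gamma-2)\approx0.0210\,\epsilon^2.\tag{29}$$

*Order $\epsilon^3$:* The second integral in Eq. (24) converges at small momenta. It is also cut off exponentially when all three $q_i$ are large, since the dependence on $a$ must propagate for a time of at least $x$.

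It remains to consider two of the $q_i$ close to a large value $Q$, with the third fixed at $q$. The measure in these regions is proportional to $dQ$. We use $w(Qs)\to1$ and $p(Q,s)\to1/Q$, together with $w_2(s)\to[1-w(qs)]/Q$ when $q_3=q$. Up to terms smaller by a power of $Q$,

$$QB\to\begin{cases}p(q,1)-2A(q)&\text{if } q_3=q,\\ -p(q,1)&\text{if } q_2=q,\\ 0&\text{if } q_1=q.\end{cases}$$

These limits add up to $-2A(q)$. Adding $2A(q_1)/q_2$ to $B$ therefore removes the logarithmic divergence, and

$$\Phi_3(x)=\int\frac{d^6k_1\,d^6k_2}{\pi^6\,q_1q_2q_3}\;\mathrm{Sym}\Big[B+\frac{2A(q_1)}{q_2}\Big]_0^y\tag{30}$$

is finite. Here Sym is the average over permutations of $q_1,q_2,q_3$.

To compensate for the added term, we replace $K_2$ in Eq. (24) by $\tilde K_2=K_2-2\int_{k_2}K_3/q_2$. In real space,

$$\tilde K_2=\tfrac12\lambda^2C^2-\lambda^3Y-2\lambda^3C\,[(GC)*C].$$

With a cutoff $\Lambda$, the bubble is $\lambda(GC)(k)\simeq u\ln(\Lambda/k)$. Relative to the first term, the other two contribute $-2u\ln(\Lambda/k)$ and $-4u\ln(\Lambda/k)$. At $u^*=\epsilon/3$ they cancel the factor $(\Lambda/k)^{2\epsilon}$ that the first formula in Eq. (12) acquires in $6-\epsilon$ dimensions. The measure $\tilde K_2\,d^dk/(2\pi)^d$ is thus still proportional to $q\,dq$.

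Its amplitude follows from Eq. (14), since

$$\int_k\frac{\tilde K_2}{q^2}=\int_rC\tilde K_2=\int_r\big(\tfrac12\lambda^2C^3-3\lambda^3CY\big)=\Gamma_2-1.$$

The right side grows as $\eta_2\ln L$, so the amplitude is $\eta_2/2=\kappa$. We conclude that

$$E(x)=\alpha+\frac{3\eta}{2}\Big[3-\frac{4(1+x)}{1-x}\ln\frac{1+x}{2x}\Big]-\frac{\epsilon^3}{27}\Phi_3(x)+O(\epsilon^4).\tag{31}$$

Equations (20), (30) and (31) determine the shape through three loops with no free parameter other than its height. We have not evaluated $\Phi_3$ at general $x$.

*A check at small $x$:* The term of order $1/x$ in $\Phi_3$ is found by setting $w=1$ and $w_2=0$ at large momenta. Then

$$[A]_0^y=-\frac{e^{-qx}}{q},\qquad [B]_0^y=\frac{e^{-q_3x}}{q_2q_3}+\frac{e^{-q_2x}-e^{-q_3x}}{q_2(q_3-q_2)}.$$

By homogeneity, the radial momentum integral is equivalent to integrating these expressions over $0<x<\infty$. This gives $-1/q^2$ and $(1/q_2+1/q_3)/(q_2q_3)$, which cancel in Eq. (30).

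The next term comes from the $a=0$ part of the bracket, in the range $1\ll q_i\ll1/x$. There $w\simeq1-2/q$, $p\simeq(1-2/q)/q$ and $w_2\simeq(1/q_1+1/q_2)/q_3$. With $P=\mathrm{Sym}\,(q_1^2q_2)^{-1}$, the terms of degree $-3$ are $8P+2/(q_1q_2q_3)$ from $B$ and $-8P$ from $2A/q_2$. The remaining integral is the one in Eq. (17), with $L=x^{-1/2}$, and gives $\Phi_3\simeq-2\ln L=\ln x$.

The coefficient of $\ln x$ in $E$ is therefore $6\eta-\epsilon^3/27=2(\alpha-2)$. Hence $f_{shape}\sim x^{\alpha-1-\kappa}=x^{\gamma-1}$, as scaling requires, with exactly the three-loop value of $\gamma$ found in Sec. IV.

## VI. COMPARING THE TWO MODELS

Consider any medium for which $K_2\,d^dk/(2\pi)^d=\kappa\,q\,dq$ below a cutoff, with $\kappa$ small and the higher cumulants negligible. Take an arbitrary smooth source $j(s)$ in Eq. (7). The first-order fluctuation of $U$ is $-\mu_k\,g(q,s)$, and averaging gives, to first order in $\kappa$,

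$$\partial_sg=-(q+2\overline U)g+\overline U,\qquad \overline U'+\overline\mu\,\overline U+\overline U^2-j=\kappa\int q\,dq\,(g-g^2).\tag{32}$$

At large $q$,

$$g-g^2=\frac{\overline U}{q}-\frac{\overline U'+3\overline U^2}{q^2}+O(q^{-3}).\tag{33}$$

The cutoff therefore only shifts the critical value of $\overline\mu$ and changes the units of $s$, $\overline U$ and $j$. The logarithms give $\eta_2=2\kappa$ and $\eta_3=6\kappa$, so Eq. (13) yields $\gamma=2+\kappa$, with $\eta$ dropping out.

The dimension does not appear in Eq. (32), and $\overline U$ generates all the statistics of $V(t)$. To first order, the statistics of the whole pulse in the scaling regime thus depend on the single number $\gamma-2$. Three models satisfy the hypothesis.

*Nucleation model:* By Eq. (12), $\kappa=(6-d)^2/36$.

*Front propagation model:* For a wall of internal dimension $d_w$ near four, the complete one-loop theory is obtained by adding the term $-\frac{g_0}2\int_r(\int_t\tilde v\,v)^2$ to the action of the branching process [6, Eq. (11)]. Here $\tilde v$ is the response field and $g_0=O(4-d_w)$. This is the term produced by averaging over an uncorrelated $\mu$ with $K_2=g_0$, continued to $g_0<0$. Since $d^4k/(2\pi)^4=q\,dq/16\pi^2$, the hypothesis holds, with $\kappa=\gamma-2=-(4-d_w)/9$. Equation (27) then reproduces the shape given in Ref. [6].

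The reason for the equivalence is now visible: a spectrum $1/k^2$ in six dimensions and a flat spectrum in four give the same distribution of relaxation rates $q$. Every one-loop result for the total signal in the scaling regime, such as the shape at fixed size [6], carries over to the nucleation model on replacing $-(4-d_w)/9$ by $\epsilon^2/36$.

*Long-range nucleation model:* For couplings that decay as $r^{-d-\rho}$, the relaxation rate is $q=|k|^\rho$ and the upper critical dimension is $3\rho$. This permits a controlled expansion in $d=3$, with $\rho=1+\epsilon/3$. To leading order $C^2(k)=1/(8k)$, and the fixed point condition $3\lambda\int_kq^{-3}=\epsilon\ln L$ gives $\lambda^*=2\pi^2\epsilon/3$. The hypothesis holds with $\kappa=\lambda^{*2}/32\pi^2=\pi^2\epsilon^2/72$, so the shape is Eq. (28) with $\epsilon^2/9$ replaced by $\pi^2\epsilon^2/18$. The corresponding static two-loop anomalous dimensions are given in Ref. [16].

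The equivalence holds only at leading order. The first-order theory implies $\alpha=2\gamma-2$, whereas Table I gives $\alpha-(2\gamma-2)=\epsilon^3/54$. This deviation is of order $\kappa^{3/2}$. For front propagation the deviation is of order $\kappa^2$.

## VII. DISCUSSION AND CONCLUDING REMARKS

Near six dimensions, an avalanche of the nucleation model is a branching process in the frozen critical fluctuations left by earlier avalanches. This description gives the pulse shape beyond mean field theory and reduces the three-loop exponents to one new diagram.

The expansion should not be extrapolated to the short-range model in three dimensions. The nonperturbative renormalization group predicts that a different fixed point takes over below $d\approx5.1$ [9]. Our three-loop term moves the zero of the truncated series for $\omega_c$ toward that value, from $d\approx4.57$ to $d\approx4.78$. Moreover, Table I gives $\gamma>2$, while the three-dimensional simulations give $\gamma<2$.

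The relation between the shape and $\gamma$ may be more robust than the series for either. Mehta et al. [2] found $\gamma=1.72\pm0.03$ for front propagation and $1.75\pm0.03$ for nucleation. Inserting these values in Eq. (27) gives two nearly identical pulses, both rising more slowly than they fall, with front propagation slightly the more asymmetric. These are the three features they reported. This comparison lies outside the range of our derivation and is only qualitative. Even for front propagation, the first-order formula overestimates the simulated asymmetry [6].

A direct test is available in the three-dimensional long-range model. For $\rho$ slightly above $1$ we predict $\gamma>2$ and pulses that rise faster than they decay, without any eddy currents.
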